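# A short proof of the endpoint weak Harnack inequality for nonlocal equations with nearly critical kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Tian recently proved a weak Harnack inequality at the critical exponent $n(p-1)/(n-p)$ for nonlocal equations of $p$-Laplace type with nearly critical kernels. Their proof builds on the subcritical weak Harnack inequality of Ok and Song. We give a short, self-contained proof that reaches the endpoint directly. We replace the supersolution by the solution of an obstacle problem. All its truncation energies are controlled by a single number, which is then bounded by one absorption argument.

## 1. Introduction

### The theorem

Let $1<p<n$ and $q=n(p-1)/(n-p)$. Let $\phi:(0,\infty)\to(0,\infty)$ be measurable, with
$$
\Phi(r):=\int_0^\infty \phi(rt)\min\{1,t^{-p}\}\,\frac{dt}{t}<\infty .
$$
Assume that, for some $L\ge1$ and some $0<\varepsilon<p-1$,
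$$
L^{-1}\phi(a)\le\phi(b)\le L\,(b/a)^{\varepsilon}\phi(a)\qquad(0<a\le b).\tag{1}
$$
The *nearly critical kernels* of [LT, Definition 1.1] satisfy (1) for every $\varepsilon\in(0,1)$, with $L$ depending on $\varepsilon$. So they are all included.

Let $K$ be measurable and symmetric, with
$$
\Lambda^{-1}\frac{\phi(|x-y|)}{|x-y|^{n+p}}\le K(x,y)\le\Lambda\frac{\phi(|x-y|)}{|x-y|^{n+p}}\quad\text{a.e.}
$$
For a bounded open set $\Omega\subset\mathbb R^n$, let $\mu$ be the measure $K\,dx\,dy$ on the pairs $(x,y)$ with at least one point in $\Omega$. Write $\delta f=f(x)-f(y)$, $J(a)=|a|^{p-2}a$, and
$$
\mathcal E(f,g)=\int J(\delta f)\,\delta g\,d\mu,\qquad \mathcal E(f)=\int|\delta f|^p\,d\mu .
$$
Let $\mathcal F$ consist of the measurable $f:\mathbb R^n\to\mathbb R$ with $f|_\Omega\in L^p(\Omega)$ and $\mathcal E(f)<\infty$. A function $u\in\mathcal F$ is a *weak supersolution* in $\Omega$ if $\mathcal E(u,\zeta)\ge0$ for all nonnegative $\zeta\in\mathcal F$ vanishing outside $\Omega$.

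The decreasing rearrangement of $f$, and its normalized version on a ball $B$, are
$$
f^*(s)=\inf\{\lambda\ge0:|\{|f|>\lambda\}|\le s\},\qquad f_B^*(t)=(f\mathbf 1_B)^*(t|B|).
$$
Infima and suprema of functions on $\mathbb R^n$ are essential, and pointwise statements hold almost everywhere.

**Theorem.** *Let $u$ be a weak supersolution in $\Omega$ with $u\ge0$ on $B_R(x_0)\Subset\Omega$. Let $0<r\le R/2$ and put*
$$
D=\left(\frac{r^p}{\Phi(r)}\int_{\mathbb R^n\setminus B_R(x_0)}u_-(y)^{p-1}\frac{\phi(|y-x_0|)}{|y-x_0|^{n+p}}\,dy\right)^{1/(p-1)} .
$$
*Then, with $C=C(n,p,\varepsilon,L,\Lambda)$,*
$$
\sup_{t>0}\ t^{1/q}\left(\frac{\Phi(rt^{1/n})}{\Phi(r)}\right)^{1/(p-1)}u^*_{B_r(x_0)}(t)\le C\Big(\inf_{B_r(x_0)}u+D\Big).
$$

In the notation of [LT],
$$
D=\Big(\frac{r^p\Phi(R)}{R^p\Phi(r)}\Big)^{1/(p-1)}\mathsf{Tail}^\phi_p(u_-;x_0,R).
$$
Thus for nearly critical kernels this is exactly the main result of Liu and Tian [LT, Theorem 1.4].

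### Previous work

Di Castro, Kuusi and Palatucci [DKP] proved the subcritical weak Harnack inequality with tail for fractional $p$-Laplace equations. They used a logarithmic estimate, expansion of positivity, a Krylov–Safonov covering and Moser iteration. Ok and Song [OS] extended this approach to kernels of general order by proving a new Sobolev–Poincaré inequality. For nearly critical kernels their result gives every exponent below $q$.

To our knowledge, the only previous proof of the endpoint estimate is that of [LT]. It imports from [OS] the subcritical inequality and a Caccioppoli estimate for powers of $u$. From these it derives energy bounds for localized truncations of $u$. A Sobolev inequality in rearrangement form then gives the result for $r\ll R$. A chain of balls and a covering extend it to $r\le R/2$.

### What is new

Our contribution is the proof, given in full in Sections 2–5. It uses no subcritical weak Harnack inequality, logarithmic estimate, Moser iteration, John–Nirenberg lemma, covering or chaining. Beyond elementary integration theory, it needs only the existence of nearest points in closed convex subsets of $L^p$. There are three simplifications.

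1. One midpoint inequality gives both the Sobolev inequality and the isoperimetric estimate that we need.
2. The test functions $(k\eta-u_+)_+$ reduce De Giorgi's iteration to a geometric series on a fixed ball.
3. After $u$ is replaced by the solution of an obstacle problem, one absorption reduces the endpoint estimate to a bound on a single value of the rearrangement.

The proof needs (1) for only one exponent $\varepsilon<p-1$. It therefore also covers the fractional kernels $\phi(t)=t^{(1-\sigma)p}$ with $1/p<\sigma<1$.

Several underlying ideas are known. The comparison of scales in Lemma 1 is in the spirit of [BBM], and estimates of $f^*(s)-f^*(2s)$ go back to Ul'yanov and Kolyada [K]. Lemma 4 is De Giorgi's growth lemma [DG], and its first step is a form of Stampacchia's level-set argument [S]. Fractional versions of De Giorgi's isoperimetric inequality appear, with other proofs, in [C, CS]. Balayage is classical [HKM], and the nonlocal obstacle problem is studied in [KKP]. Truncation energies linear in the height, and the splitting into level sets, come from the theory of measure data [BG, B+]. The passage from (7) to (8) below is the same as in [LT], where an obstacle problem is used only for the sharpness examples.

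## 2. Normalization

We may assume $D<\infty$. Replace $u$, $K$ and $\phi$ by
$$
u(x_0+rx),\qquad \frac{r^{n+p}}{\Phi(r)}K(x_0+rx,x_0+ry),\qquad \frac{\phi(rt)}{\Phi(r)} .
$$
This preserves $\varepsilon,L,\Lambda$ and both sides of the inequality. So we assume
$$
x_0=0,\qquad r=1,\qquad\Phi(1)=1,\qquad u\ge0\ \text{ on } B_2\Subset\Omega .
$$
Constants in $\lesssim$ and $\approx$ depend only on $n,p,\varepsilon,L,\Lambda$. Put
$$
U=B_{3/2},\qquad M=\inf_{B_1}u+D,\qquad\kappa(s)=s^{1-p/n}\Phi(s^{1/n}),\qquad\alpha=\frac{p-\varepsilon}{np}.
$$
The function $\Phi$ inherits (1). In particular $\kappa(|B_1|t)\approx\kappa(t)$, so the Theorem is equivalent to
$$
\kappa(s)\,\big[(u\mathbf 1_{B_1})^*(s)\big]^{p-1}\lesssim M^{p-1}\qquad(s>0).\tag{2}
$$
It also follows that
$$
\kappa(2^js)\gtrsim2^{j(1-p/n)}\kappa(s)\quad(j\ge0),\qquad\big(s/\kappa(s)\big)^{1/p}\lesssim s^\alpha\quad(s\le|U|).\tag{3}
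$$

A *cutoff* is a $4$-Lipschitz function $\eta:\mathbb R^n\to[0,1]$ vanishing outside $B_{7/4}$. Fix a cutoff $\eta_1$ equal to $1$ on $B_1$ and to $0$ outside $U$, and a cutoff $\eta_2$ equal to $1$ on $U$. For every cutoff $\eta$ and for $x\in B_{7/4}$,
$$
\int|\delta\eta|^pK(x,y)\,dy\lesssim1,\qquad\int u_-(y)^{p-1}K(x,y)\,dy\lesssim D^{p-1}.\tag{4}
$$
The first bound follows from $|\delta\eta|\le4\min\{1,|x-y|\}$, polar coordinates and $\Phi(1)=1$. The second follows from (1), because $u_-(y)>0$ forces $|y|\ge2$, and then $|y|/8\le|x-y|\le2|y|$.

For $f\ge0$ with bounded support, we will use the standard inequalities
$$
|\{f>f^*(s)\}|\le s\le|\{f\ge f^*(s)\}|.
$$

## 3. The midpoint inequality

For a convex open set $V\subset\mathbb R^n$ and $m\ge1$, put
$$
I_m(f,\rho)=\rho^{-n-m}\iint_{x,y\in V,\ |x-y|<\rho}|\delta f|^m\,dx\,dy .
$$

**Lemma 1.** *We have $I_m(f,2\rho)\le I_m(f,\rho)$. If $f$ vanishes outside $\Omega$, then $\Phi(\rho)I_p(f,\rho)\lesssim\mathcal E(f)$.*

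*Proof.* With $\xi=(x+y)/2\in V$,
$$
|\delta f|^m\le2^{m-1}\big(|f(x)-f(\xi)|^m+|f(y)-f(\xi)|^m\big).
$$
Integrate over $|x-y|<2\rho$. The two terms contribute equally, and the substitution $y\mapsto\xi$ in the first gives a factor $2^n$. This proves the first claim.

Let $\rho_j=2^{-j}\rho$ for $j\ge0$. By (1), $\Phi(\rho)\lesssim\sum_j\phi(\rho_j)$. Hence
$$
\Phi(\rho)I_p(f,\rho)\lesssim\sum_j\phi(\rho_j)I_p(f,\rho_j)=\iint_{V\times V}|\delta f|^p\sum_{\rho_j>|x-y|}\frac{\phi(\rho_j)}{\rho_j^{n+p}}\,dx\,dy .
$$
By (1) again, the inner sum is dominated by a geometric series with sum $\lesssim K(x,y)$. ∎

**Lemma 2.** *If $f\ge0$ vanishes outside $\Omega$, then $\kappa(s)f^*(s)^p\lesssim\mathcal E(f)$ for all $s>0$.*

*Proof.* Take $V=\mathbb R^n$ and choose $\rho$ with $|B_\rho|=3s$. The points $x$ with $f(x)\ge f^*(s)$ have measure at least $s$. For each $x$, the points $y\in B_\rho(x)$ with $f(y)\le f^*(2s)$ also have measure at least $s$. Therefore
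$$
s^2\big(f^*(s)-f^*(2s)\big)^p\le\rho^{n+p}I_p(f,\rho).
$$
By Lemma 1, this gives $f^*(s)-f^*(2s)\lesssim(\mathcal E(f)/\kappa(s))^{1/p}$. Sum this over $s,2s,4s,\dots$, using (3) and $f^*(|\Omega|)=0$. ∎

## 4. The growth lemma

**Lemma 3.** *Let $\eta$ be a cutoff, $k>D$, and $z=(k\eta-u_+)_+$. Then $\mathcal E(z)\lesssim k^p|\{z>0\}|$.*

*Proof.* The function $z$ is an admissible test function, since it vanishes outside $B_{7/4}$, $0\le z\le k$, and $|\delta z|\le k|\delta\eta|+|\delta u|$.

Consider a pair with $a:=\delta z>0$. Then $x\in\{z>0\}\subset B_{7/4}$, and
$$
z(x)=k\eta(x)-u(x),\qquad z(y)\ge k\eta(y)-u(y)-u_-(y).
$$
Hence $\delta u\le b-a$, where $b=k|\delta\eta|+u_-(y)$. The quantity $J(b-a)+(a/2)^{p-1}$ is nonpositive if $a\ge2b$, and at most $2b^{p-1}$ if $a<2b$. Since also $a\le k$,
$$
J(\delta u)\,\delta z+2^{1-p}|\delta z|^p\le4\min\{b^p,kb^{p-1}\}\lesssim k^p|\delta\eta|^p+k\,u_-(y)^{p-1}.
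$$
For the last step, bound $b$ by twice the larger of its two summands. Now integrate over $\{\delta z>0\}$. By symmetry and (4),
$$
\mathcal E(u,z)+2^{1-p}\mathcal E(z)\lesssim(k^p+kD^{p-1})\,|\{z>0\}| .
$$
Finally, $\mathcal E(u,z)\ge0$ and $D<k$. ∎

**Lemma 4.** *For each $\tau>0$ we have $(u\mathbf 1_U)^*(\tau)\le C_\tau M$, where $C_\tau=C(\tau,n,p,\varepsilon,L,\Lambda)$.*

*Proof.* For $k>D$, let $A_k=U\cap\{u<k\}$.

*Step 1: if $A_k$ is small, then $u\ge k/2$ on $B_1$.* Let $z=(k\eta_1-u_+)_+$, which vanishes outside $A_k$. For $t\ge0$, the function $(z-t)_+$ has the form in Lemma 3, with the cutoff $(\eta_1-t/k)_+$. Apply Lemmas 2 and 3 to it, with $t=z^*(2s)$. By (3),
$$
z^*(s)-z^*(2s)\lesssim k\big(s/\kappa(s)\big)^{1/p}\lesssim ks^\alpha\qquad(0<s\le|U|).
$$
Summing over $s=2^{-j}|A_k|$, $j\ge1$, gives $\sup z\lesssim k|A_k|^\alpha$. (This is trivial if $|A_k|=0$.) Since $u\ge k-z$ on $B_1$, there is $\nu=\nu(n,p,\varepsilon,L,\Lambda)>0$ such that
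$$
|A_k|\le\nu\quad\Longrightarrow\quad\inf_{B_1}u\ge k/2 .\tag{5}
$$

*Step 2: an isoperimetric estimate.* Let $f=k^{-1}(2k\eta_2-u_+)_+$ and $S=A_{2k}\setminus A_k$. Lemma 3 gives $\mathcal E(f)\lesssim1$. Since $f\ge1$ on $A_k$ and $f=0$ on $U\setminus A_{2k}$,
$$
|\delta\mathbf 1_{A_k}|\le|\delta f|^p+\mathbf 1_S(x)+\mathbf 1_S(y)\qquad(x,y\in U).
$$
Use Lemma 1 with $V=U$, whose diameter is less than $4$. For $\rho\in\{1,\frac12,\frac14,\dots\}$ we have $\Phi(\rho)\gtrsim\rho^\varepsilon$, so
$$
|A_k|\,|U\setminus A_k|\lesssim I_1(\mathbf 1_{A_k},4)\le I_1(\mathbf 1_{A_k},\rho)\lesssim\rho^{p-1}I_p(f,\rho)+\frac{|S|}{\rho}\lesssim\rho^{p-1-\varepsilon}+\frac{|S|}{\rho}.
$$

*Step 3: choice of the level.* Let $h=(u\mathbf 1_U)^*(\tau)$, and let $N$ be an integer to be chosen. If $h\le2^ND$, we are done. Otherwise the levels $k=2^{-j}h$, $1\le j\le N$, all satisfy $k>D$ and $|U\setminus A_k|\ge\tau$. The corresponding sets $S$ are disjoint, so one of them has measure at most $|U|/N$. At that level,
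$$
\tau|A_k|\lesssim\rho^{p-1-\varepsilon}+\frac1{N\rho}.
$$
Choose $\rho$ small and then $N$ large, independently of $u$, so that this forces $|A_k|\le\nu$. Then (5) gives $h\le2^{N+1}\inf_{B_1}u$. ∎

## 5. Proof of the Theorem

Write $\eta=\eta_1$, and let
$$
\mathcal A=\{g\in\mathcal F:\ g\ge u\mathbf 1_{B_1}\text{ on }\mathbb R^n,\ \ g=0\text{ outside }U\}.
$$
This convex set contains $\eta u$, by (4) and the identity $\delta(\eta u)=\eta(y)\,\delta u+u(x)\,\delta\eta$, used for $x\in U$.

If $g$ vanishes outside $U$, the pairs with $x\in U$ and $2<|y|<3$ give $\mathcal E(g)\ge c\|g\|_{L^p}^p$ for some $c=c(K)>0$. The size of $c$ will play no role. It follows that $\{\delta g:g\in\mathcal A\}$ is closed in $L^p(\mu)$, so it contains a point nearest to $\delta(u_-)\in L^p(\mu)$. In other words, some $v\in\mathcal A$ minimizes $\mathcal E(v-u_-)$. Put $w=v-u_-$. Differentiating along segments in $\mathcal A$ gives
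$$
\mathcal E(w,g-v)\ge0\qquad(g\in\mathcal A).\tag{6}
$$

**Step 1: $v\le u\mathbf 1_U$.** Let $\zeta=(w-u)_+=(v-u_+)_+$. Then $v-\zeta=\min\{v,u_+\}\in\mathcal A$, so $\mathcal E(w,\zeta)\le0\le\mathcal E(u,\zeta)$. Thus
$$
\int\big(J(\delta w)-J(\delta u)\big)\,\delta\zeta\,d\mu\le0 .
$$
Since $J$ is strictly increasing, the integrand is positive wherever $\delta\zeta\ne0$. Hence $\mathcal E(\zeta)=0$, and $\zeta=0$.

**Step 2: one number controls all truncations.** Let $F=\mathcal E(w,\eta)$, which is finite by Hölder's inequality. For $t\ge0$, put $v_t=\min\{v,t\}$. The function $v-v_t+t\eta$ is nonnegative, and is at least $v$ on $B_1$, so it lies in $\mathcal A$. By (6), $\mathcal E(w,v_t)\le tF$.

Since $v=w_+$, the truncation $v_t$ is a nondecreasing $1$-Lipschitz function of $w$. Hence $|\delta v_t|^p\le J(\delta w)\,\delta v_t$, and
$$
\mathcal E(v_t)\le tF.\tag{7}
$$
In particular $F\ge0$. Take $t=v^*(s)$, so that $v_t^*(s)=t$. Lemma 2 gives
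$$
\kappa(s)\,v^*(s)^{p-1}\lesssim F\qquad(s>0).\tag{8}
$$

**Step 3: $F\lesssim M^{p-1}$.** By symmetry, the integral defining $F$ is twice the integral over $\{\delta\eta>0\}$. On that set $x\in U$, so $\delta w=\delta v+u_-(y)$. By (4),
$$
F\lesssim D^{p-1}+\int_{U\times\mathbb R^n}(\delta v)_+^{p-1}|\delta\eta|\,d\mu .\tag{9}
$$
If $v\le t$ on a set $S\subset U$, then $(\delta v)_+\le|\delta v_t|$ for $x\in S$. Hölder's inequality, (7) and (4) then give
$$
\int_{S\times\mathbb R^n}(\delta v)_+^{p-1}|\delta\eta|\,d\mu\lesssim(tF)^{1-1/p}|S|^{1/p}.\tag{10}
$$
Let $0<\tau\le|U|$ and $s_j=2^{-j}\tau$. Up to a null set, $U$ is the union of
$$
S_0=U\cap\{v\le v^*(\tau)\},\qquad S_j=\{v^*(s_{j-1})<v\le v^*(s_j)\}\quad(j\ge1).
$$
For $j\ge1$ we have $|S_j|\le2s_j$. By (10), (8) and (3), the contribution of $S_j$ to (9) is
$$
\lesssim F\big(s_j/\kappa(s_j)\big)^{1/p}\lesssim Fs_j^\alpha.
$$
Sum over $j\ge1$, and apply (10) to $S_0$. With $C$ independent of $\tau$, we obtain
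$$
F\le CD^{p-1}+C\big(v^*(\tau)F\big)^{1-1/p}+C\tau^\alpha F .
$$
Fix $\tau$ with $C\tau^\alpha\le\frac12$ and absorb the last term. Young's inequality, Step 1 and Lemma 4 now give
$$
F\lesssim D^{p-1}+v^*(\tau)^{p-1}\lesssim M^{p-1}.
$$

Since $0\le u\mathbf 1_{B_1}\le v$, this bound and (8) prove (2). The Theorem follows. ∎

## 6. Logarithmic kernels and sharpness

The proof of the main theorem is complete. We add short derivations of the two companion results of [LT]. In this section constants may also depend on $\gamma$ and $\lambda$.

**Logarithmic kernels.** Let $\ell(t)=\log(e/t)$ and $\phi(t)=\ell(\min\{t,1\})^{-\gamma}$, where $\gamma>1$. Put $\beta=(\gamma-1)/(p-1)$. Then $\Phi(r)\approx\int_0^r\phi(t)\,dt/t$, and this integral equals $\ell(r)^{1-\gamma}/(\gamma-1)$ for $r\le1$. Also $\ell(rt^{1/n})\le\ell(r)\ell(t)$ for $r,t\le1$. So for $r\le\min\{1,R/2\}$ and $M=\inf_{B_r(x_0)}u+D$, the Theorem gives the Lorentz–Zygmund bound
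$$
u^*_{B_r(x_0)}(t)\lesssim M\psi(t),\qquad\psi(t):=t^{-1/q}\ell(t)^\beta\qquad(0<t<1).\tag{11}
$$
The function $G(a)=a^q[\log(e+a)]^{-\lambda}$ is comparable to an increasing function. For each fixed $c>0$, $G(c\psi(t))$ is comparable to $t^{-1}\ell(t)^{\beta q-\lambda}$. If $M>0$, equimeasurability therefore gives
$$
\frac1{|B_r|}\int_{B_r(x_0)}G(u/M)\,dx\lesssim1\qquad\text{for }\lambda>1+\beta q.\tag{12}
$$
This recovers [LT, Theorem 1.5].

**Sharpness.** The construction of [LT, Section 5] works for every kernel considered here.

**Proposition.** *Normalize $\Phi(1)=1$ and let $\Omega=B_3$. For each $0<\rho<1/2$ there is a weak supersolution $v$, nonnegative on $\mathbb R^n$, such that*
$$
v_{B_1}^*(t)\gtrsim\kappa(t)^{-1/(p-1)}\inf_{B_1}v>0\qquad(\rho^n\le t\le1/2).
$$

*Proof.* As in Section 5, let $v$ minimize $\mathcal E$ among the functions $g\in\mathcal F$ with $g\ge\mathbf 1_{B_\rho}$ that vanish outside $B_3$. The variational inequality shows that $v$ is a weak supersolution. Comparison with $\eta_1(\cdot/\rho)$ gives $\mathcal E(v)\lesssim\rho^{n-p}\Phi(\rho)=\kappa(\rho^n)$.

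The function $v-v_t+tv$ is admissible, so $\mathcal E(v_t)\le t\,\mathcal E(v)$, as in (7). Hence (8) holds with $F=\mathcal E(v)$. Taking $s=|B_1|/2$ gives
$$
\Big(\inf_{B_1}v\Big)^{p-1}\lesssim\kappa(\rho^n).
$$
For $\rho\le r\le1$ we have $v^*_{B_r}\big(\tfrac12(\rho/r)^n\big)\ge1$. So the Theorem gives
$$
\Big(\inf_{B_r}v\Big)^{p-1}\gtrsim\kappa(\rho^n)/\kappa(r^n).
$$
In particular $\inf_{B_1}v>0$. To finish, take $r^n=2t$ and use $v^*_{B_1}(t)\ge\inf_{B_r}v$. ∎

For the logarithmic kernel, dividing by $\inf_{B_1}v$ gives supersolutions with $M=1$ and $v^*_{B_1}\gtrsim\psi$ on $[\rho^n,1/2]$. Letting $\rho\to0$ shows the following.

- In (11), $q$ cannot be increased and $\beta$ cannot be decreased. The same holds for the exponents $q$ and $1/(p-1)$ in the Theorem.
- The bound on $\sup_t\,u_{B_1}^*(t)/\psi(t)$ cannot be replaced by a bound in $L^m(dt/t)$ for any $0<m<\infty$.
- The estimate in (12) fails for $\lambda\le1+\beta q$.

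This recovers [LT, Theorem 1.7].
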